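# Exact attenuation in the nonlinear dynamics of isolated double-well lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** An isolated insulating double-well lattice is considered, with the atoms loaded in a nonequilibrium product state. The attenuation of its oscillations is derived from the Hamiltonian, with no decoupling and no added damping terms. The coupling between tunneling intensities falls off as $r^{-\alpha}$, with $\alpha$ larger than the dimension $d$, and the coupling between imbalances has infinite range. When the latter is weak, oscillations of any amplitude are proved to decay as $\exp(-ct^{d/\alpha})$, and all local observables relax. This exponent is exact for almost every weak coupling. At arbitrary coupling, a necessary and sufficient condition is found for small oscillations to obey the same bound.

**Keywords:** Ultracold gases; Double-well lattices; Pseudospin models; Landau damping; Spin echo

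## 1 Introduction

Optical lattices with a double well at every site have been realized experimentally [1]. In the insulating regime, with one atom per site, such a lattice is a system of interacting pseudospins. Its motion is described by the tunneling intensity $x$, the Josephson current $y$, and the well imbalance $z$.

Yukalov and Yukalova [2] observed that mean-field decoupling leaves these variables oscillating forever, and argued that atomic interactions must attenuate the oscillations. They used the local-field approximation, which adds relaxation terms with constant rates to the mean-field equations. They then found the linearly stable fixed points and observed relaxation numerically; see also [3]. In this treatment attenuation is an input. Whether the Hamiltonian produces it, and by what law, remains open.

Relaxation is known exactly for Ising Hamiltonians whose terms all commute [4–7]. For such models with random positions and power-law couplings, the decay is a stretched exponential with exponent $d/\alpha$ [8]. In the double-well problem, this corresponds to removing the coupling between imbalances, which drives the ordering transition and makes the dynamics nonlinear. For sums of decaying and infinite-range interactions, the thermodynamic limit of the dynamics has been constructed [9], and damping has been studied by approximate spin-wave theory [10]. We know of no proof of relaxation for the noncommuting model considered below.

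The aim of this paper is to give such a proof. We follow the strategy of the theory of Landau damping [11–13], which combines a linear equation with memory and a bound on nonlinear echoes. Here the unperturbed system is itself interacting, and the echoes are many-body spin echoes [14]. The new ingredient is an inequality that controls them to all orders, uniformly in time.

The paper is organized as follows. Section 2 specifies the Hamiltonian and its thermodynamic limit. Section 3 derives the evolution equations, and Section 4 bounds their nonlinear part. The main results, Theorems 1 and 2, are proved in Section 5. Section 6 concludes.

## 2 Effective Hamiltonian

In terms of Pauli matrices, and up to a constant, the Hamiltonian derived in [2] is

$$
H_N=H_0-\frac14\sum_{i\ne j}J_{ij}\sigma_i^z\sigma_j^z,\qquad
H_0=-\frac\Omega2\sum_i\sigma_i^x+\frac14\sum_{i\ne j}B_{ij}\sigma_i^x\sigma_j^x . \tag{1}
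$$

The sites fill a cube of $N$ points in $\mathbb Z^d$, centered at the origin. We assume

$$
J_{ij}=\frac JN,\qquad B_{ij}=B_{i-j}=B_{j-i},\qquad B_k=|k|^{-\alpha}\ \ (|k|>r_0),\qquad \kappa\equiv\frac d\alpha<1 . \tag{2}
$$

The real numbers $\Omega$, $J$, and $B_k$ with $0<|k|\le r_0$ are arbitrary, and $B_0=0$. The amplitude of the tail sets the energy unit, and its sign is immaterial for the estimates. Infinite-range couplings can be mediated, for instance, by a cavity mode [15].

Initially all sites are independent and in the same state, pure or mixed, with Bloch vector $(x_0,y_0,z_0)$. We write

$$
w=y+iz,\qquad w_0=y_0+iz_0,\qquad \delta=|w_0| .
$$

We assume $|x_0|<1$, which is automatic when $\delta>0$. Constants denoted by $C$ may depend on $d$, the couplings $B_k$, and $x_0$.

For a continuous real function $f(t)$, introduce the driven Hamiltonian

$$
H_f(t)=H_0-\frac{f(t)}2\sum_i\sigma_i^z . \tag{3}
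$$

Let $A_{t,s}$ be the Heisenberg evolution of $A$ from $s$ to $t$ under (3). We use two standard facts, valid for $\alpha>d$ [16]. First, for local $A$, the operator $A_{t,s}$ converges in norm as $N\to\infty$, uniformly on bounded time intervals, to a translation-covariant quasi-local evolution. Second, for $0\le s\le t\le T$,

$$
\big\|[\sigma_j^a,(\sigma_i^b)_{t,s}]\big\|\le h(i-j),\qquad h(k)=C_T(1+|k|)^{-\alpha}, \tag{4}
$$

where $C_T$ does not depend on $N$ or $f$.

The following is a special case of the theory in [9]. We include a short proof.

**Proposition 1.** *There is a unique continuous $z(t)$ equal to the average of $\sigma_0^z$ in the infinite lattice driven by $f=Jz$. As $N\to\infty$, the expectations of local observables and of their lattice averages under (1) converge to those of this driven lattice, uniformly on bounded time intervals.*

*Proof.* By Duhamel's formula and (4), replacing $f$ by $\tilde f$ changes $\langle\sigma_0^z\rangle_t$ by at most $C_T'\int_0^t|f-\tilde f|\,ds$. Picard iteration gives existence and uniqueness.

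Put $Z=N^{-1}\sum_i\sigma_i^z$ and $Q_s=Z-z(s)$. Up to a scalar, $H_N-H_f(s)=-JNQ_s^2/4$. Let $\hat\rho(s)$ be the state evolved by $H_N$, and let $\|A\|_s^2=\mathrm{Tr}\,\hat\rho(s)A^\dagger A$. With $X=(Q_t)_{t,s}$ and $Y=[NZ,X]$, Duhamel's formula gives

$$
\|Q_t\|_t\le\|(Q_t)_{t,0}\|_0+\frac{|J|}4\int_0^t\big\|2YQ_s+[Z,Y]\big\|_s\,ds . \tag{5}
$$

The first term tends to zero, since a product state has vanishing correlations between distant quasi-local observables. By (4), $\|Y\|\le\|h\|_1$. The double commutator $[\sigma_k^z,[\sigma_j^z,\cdot\,]]$ is symmetric in $j$ and $k$, so

$$
\|[Z,Y]\|\le2\sum_j\min\{h(j),\|h\|_1/N\}\to0 .
$$

Gronwall's inequality yields $\|Q_t\|_t\to0$. For the observables in question, $[NZ,A_{t,s}]$ is bounded by (4). Therefore $|\partial_s\mathrm{Tr}\,\hat\rho(s)A_{t,s}|\le\mathrm{const}\,\|Q_s\|_s\to0$. ∎

From now on the lattice is infinite, and $x,y,z$ are the averages of $\sigma_0^x,\sigma_0^y,\sigma_0^z$. All correlations created by $B_{ij}$ are retained.

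## 3 Evolution equations

Since $\sigma_0^x$ commutes with $H_0$, the tunneling intensity obeys

$$
\frac{dx}{dt}=fy=Jyz . \tag{6}
$$

For the other two variables, introduce $a_j^q=(\sigma_j^y+iq\sigma_j^z)/2$ with $q=\pm1$. These operators satisfy $\sigma^xa^q=a^q(\sigma^x+2q)$ and $[a^+,a^-]=\sigma^x$. Under $H_0$ they evolve as

$$
a_j^q(t)=a_j^q\,e^{-iqtE_j},\qquad E_j=\Omega-\sum_kB_{j-k}\sigma_k^x . \tag{7}
$$

Hence, for $j\ne j'$,

$$
a_j^q(s)\,a_{j'}^{q'}(s')=e^{2iqq'(s-s')B_{j-j'}}\,a_{j'}^{q'}(s')\,a_j^q(s). \tag{8}
$$

At $f=0$ one has the Emch–Radin solution [4,5] $w(t)=w_0K(t)$, where

$$
K(t)=\langle e^{-itE_0}\rangle=e^{-i\Omega t}\prod_k(\cos B_kt+ix_0\sin B_kt). \tag{9}
$$

Brackets without a subscript refer to the initial state.

For $f\ne0$, the Dyson series is $w=w_0K+\sum_{n\ge1}T_n$, with

$$
T_n(t)=2\int_{t>t_1>\dots>t_n>0}\ \prod_{l=1}^n\Big(-\frac{f(t_l)}2\,dt_l\Big)\sum_{j_l,q_l}q_1\cdots q_n\,\langle O_n\rangle . \tag{10}
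$$

Here $O_0=a_0^+(t)$ and $O_m=[a_{j_m}^{q_m}(t_m),O_{m-1}]$. Convergence is established in Section 4. We call each triple $(t_l,j_l,q_l)$ a pulse, and set $(t_0,j_0,q_0)=(t,0,+1)$.

Let $b_j(k)=|k-j|^{-\alpha}$ for $k\ne j$, and $b_j(j)=0$. Define the phase profiles and two measures of their size by

$$
\varphi_m=\sum_{l=0}^mq_lt_l\,b_{j_l},\qquad
D_1(\varphi)=\sum_k|\sin\varphi(k)|,\qquad D_2(\varphi)=\sum_k\sin^2\varphi(k). \tag{11}
$$

Let $X_m$ be the set of sites within distance $r_0$ of $j_0,\dots,j_m$. It has at most $n_0(m+1)$ elements, where $n_0=|X_0|$. By (7), $O_m$ is an operator supported in $X_m$, multiplied by $\prod_{k\notin X_m}e^{i\varphi_m(k)\sigma_k^x}$.

Relation (8) gives $\|O_m\|\le2g_m\|O_{m-1}\|$, where $g_m=1$ for $j_m\in X_{m-1}$, and otherwise

$$
g_m=\Big|\sin\sum_{l<m}q_l(t_l-t_m)\,b_{j_l}(j_m)\Big| . \tag{12}
$$

Also $|\langle e^{i\varphi\sigma^x}\rangle|\le e^{-\mu\sin^2\varphi}$, with $\mu=(1-x_0^2)/2$. Consequently,

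$$
|\langle O_n\rangle|\le2^ng_1\cdots g_n\exp\{\mu n_0(n+1)-\mu D_2(\varphi_n)\}. \tag{13}
$$

In $T_1$, the terms with $j_1=0$ can be evaluated. The one with $q_1=+1$ vanishes, while $\langle[a_0^-(s),a_0^+(t)]\rangle=-x_0K(t-s)$. Denote the sum of the terms with $j_1\ne0$ by $T_1'$. In each of them, $O_1$ is a scalar times $a_0^+a_{j_1}^{q_1}$ times phases on other sites. Hence (13) holds for them with an extra factor $\delta^2/4$.

We arrive at the evolution equation

$$
w(t)=w_0K(t)-x_0\int_0^tK(t-s)f(s)\,ds+R(t),\qquad R=T_1'+\sum_{n\ge2}T_n, \tag{14}
$$

in which $f=Jz$.

## 4 Nonlinear response

The difficulty with $R$ is that pulses can cancel the phase $tb_0$ and make $D_2(\varphi_n)$ small. This is the spin echo. We show that such a cancellation requires pulses so late that the decay of $f$ compensates for it.

Comparison with an integral gives a constant $C_1\ge1$ such that, for all $\tau\ge0$,

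$$
D_1(\tau b_j)\le\sum_{k\ne0}\min\{1,\tau|k|^{-\alpha}\}\le C_1\tau^\kappa . \tag{15}
$$

The identity $\sin^2(u+v)-\sin^2u=\sin v\,\sin(2u+v)$ and the subadditivity of $|\sin|$ give

$$
|D_2(\varphi+\chi)-D_2(\varphi)|\le D_1(\chi),\qquad D_1(\varphi+\chi)\le D_1(\varphi)+D_1(\chi). \tag{16}
$$

For $n\ge1$ pulses with $t\ge t_1\ge\dots\ge t_n\ge0$, put

$$
G=D_1(\varphi_1),\qquad L=(t-t_1)^\kappa+G,\qquad S=\sum_{l=2}^nt_l^\kappa .
$$

Then $L\le(1+2C_1)t^\kappa$. The constants in the next three lemmas do not depend on the number, positions, signs, or times of the pulses.

**Lemma 1.** *There is $C_2\ge1$ such that $L\le C_2[1+D_2(\varphi_1)]$.*

*Proof.* Write $j=j_1$, and define

$$
p(r)=t\,r^{-\alpha}\quad(q_1=+1),\qquad
p(r)=r^{-\alpha}\big[t-t_1+t_1\min\{1,|j|/r\}\big]\quad(q_1=-1).
$$

If $p\equiv0$, then $L=0$. Otherwise define $\ell$ by $p(\ell)=1$. The function $r^\alpha p$ is nonincreasing and $r^{\alpha+1}p$ is nondecreasing. Thus

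$$
(\ell/r)^{\alpha+1}\le p(r)\le(\ell/r)^\alpha\qquad(r\ge\ell).
$$

Moreover, $(t-t_1)^\kappa\le\ell^d$.

For $k\ne0,j$, the mean value theorem gives $|\varphi_1(k)|\le2\alpha\,p(\min\{|k|,|k-j|\})$. By (15), $G\le2+4\alpha C_1\ell^d$. Hence $L\le C(1+\ell^d)$.

In the cone $k\cdot j\le-|k||j|/2$ we have $|k-j|^2\ge|k|^2+|k||j|$. It follows that there

$$
C^{-1}p(|k|)\le\varphi_1(k)\le2\alpha\,p(|k|).
$$

Suppose $\ell\ge1$. For a sufficiently large constant $\Lambda$, the cone contains at least $\ell^d$ sites with $\Lambda\ell\le|k|\le2\Lambda\ell$. On them, $C^{-1}(2\Lambda)^{-\alpha-1}\le\varphi_1\le1$. Therefore $\ell^d\le C[1+D_2(\varphi_1)]$, and this is trivially true for $\ell<1$ as well. ∎

**Lemma 2.** *Let $0<\vartheta<1$. If*

$$
\sum_{l\ge1}t_l\le(1-\vartheta)t,\qquad\sum_{l\ge1}t_l^\kappa\le2t^\kappa,
$$

*then $t^\kappa\le C_\vartheta[1+D_2(\varphi_n)]$.*

*Proof.* We may assume $t\ge1$. For $k\ne0$, let $e_j(k)=\max\{0,|k|^\alpha b_j(k)-1\}$. We claim that, uniformly in $j$,

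$$
\sum_{k\ne0}|k|^{-d}\min\{1,u\,e_j(k)\}\le Cu^\kappa\qquad(0\le u\le1). \tag{17}
$$

For $j=0$ the sum vanishes. For $j\ne0$, split it into three regions.

- If $|k|\le|j|/2$, then $e_j(k)=0$.
- If $|k|\ge2|j|$, then $e_j(k)\le C|j|/|k|$, and the contribution is at most $Cu$.
- In between, $|k|^{-d}\le(2/|j|)^d$ and $e_j\le(2|j|)^\alpha b_j$. By (15), the contribution is at most $4^dC_1u^\kappa$.

This proves (17).

Put $u_l=t_l/t$, and call $k$ bad if $\sum_{l\ge1}u_le_{j_l}(k)>\vartheta/2$. Then

$$
\sum_{k\ \mathrm{bad}}|k|^{-d}\le\frac2\vartheta\sum_{l\ge1}\sum_{k\ne0}|k|^{-d}\min\{1,u_le_{j_l}(k)\}\le\frac{4C}\vartheta .
$$

Since $\sum|k|^{-d}$ diverges logarithmically, there is $\Lambda=\Lambda(\vartheta)$ such that the sum of $|k|^{-d}$ over $\ell\le|k|\le\Lambda\ell$ exceeds $1+4C/\vartheta$ for every $\ell\ge1$. Take $\ell=(2t)^{1/\alpha}$. This shell then contains at least $\ell^d$ sites that are not bad.

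At each such site, $\sum_{l\ge1}t_lb_{j_l}(k)\le(1-\vartheta/2)\,t|k|^{-\alpha}$. Thus $\vartheta/(4\Lambda^\alpha)\le\varphi_n(k)\le1$, and

$$
D_2(\varphi_n)\ge(2t)^\kappa\sin^2\frac{\vartheta}{4\Lambda^\alpha}.\qquad∎
$$

**Lemma 3 (echo inequality).** *There are $\eta\in(0,1)$ and $C_3$, depending only on $d$ and $\alpha$, such that*

$$
t^\kappa+\eta(L+S)\le t_1^\kappa+S+C_3[1+D_2(\varphi_n)]. \tag{18}
$$

*Proof.* Choose $\beta\in(0,1/2)$ with $(2\beta)^{1-\kappa}C_1C_2\le1/2$. Then choose $\zeta\in(0,1)$ such that

$$
1-\vartheta\equiv(1-\beta)^{1-\kappa}(1+\zeta)<1 .
$$

Write $S'=t_1^\kappa+S$. There are three cases.

(i) Suppose $t_1\ge(1-\beta)t$. Concavity gives $t^\kappa-t_1^\kappa\le(2\beta)^{1-\kappa}L$. By Lemma 1 and (16), $L\le C_2[1+D_2(\varphi_n)+C_1S]$. Hence (18) holds with $C_3\ge C_2$, provided $\eta(C_1C_2+1)\le1/2$.

(ii) Suppose $S'\ge(1+\zeta)t^\kappa$. The left side of (18) is at most

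$$
\Big[\frac{1+\eta(1+2C_1)}{1+\zeta}+\eta\Big]S' ,
$$

which does not exceed $S'$ for small $\eta$.

(iii) Suppose $t_1<(1-\beta)t$ and $S'<(1+\zeta)t^\kappa$. Then

$$
\sum_{l\ge1}t_l\le t_1^{1-\kappa}S'\le(1-\vartheta)t .
$$

The left side of (18) is at most $Ct^\kappa$, and Lemma 2 applies. ∎

Set $c_*=\mu/C_3$. For $0<c\le c_*$, define

$$
\|f\|_T=\sup_{0\le t\le T}e^{ct^\kappa}|f(t)| .
$$

**Proposition 2.** *There is $C_4$, depending on $c$ but not on $\Omega$, $\delta$, or $T$, such that for all continuous complex $f$ and $n\ge1$,*

$$
|K(t)|\le C_4e^{-(1+\eta)ct^\kappa},\qquad\|T_n\|_T\le(C_4\|f\|_T)^n . \tag{19}
$$

*If $f$ is real and $\|f\|_T\le1/(2C_4)$, then (14) holds on $[0,T]$, and*

$$
\|R\|_T\le C\big(\delta^2\|f\|_T+\|f\|_T^2\big). \tag{20}
$$

*Proof.* We have $|K|\le\exp\{\mu n_0-\mu D_2(tb_0)\}$. Inequality (18) with $n=1$ and $t_1=0$ gives the first bound.

Put $\varepsilon=\|f\|_T$. Multiplying (18) by $c$ and using $cC_3\le\mu$, we get

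$$
e^{-\mu D_2(\varphi_n)}\prod_{l=1}^n|f(t_l)|\le e^\mu\varepsilon^ne^{-ct^\kappa}e^{-c\eta(L+S)} . \tag{21}
$$

The right side does not depend on $j_m$ or $q_m$ for $m\ge2$.

For $m\ge2$, the argument of the sine in (12) is the value at $j_m$ of

$$
\varphi_1-t_m(b_0+q_1b_{j_1})+\sum_{2\le l<m}q_l(t_l-t_m)\,b_{j_l}.
$$

Therefore (15) and (16) yield

$$
\sum_{j_m,q_m}g_m\le2(n_0n+G+2C_1S)\quad(m\ge2),\qquad
\sum_{j_1,q_1}g_1\le2[n_0+C_1(t-t_1)^\kappa]. \tag{22}
$$

We sum over $(j_n,q_n),\dots,(j_2,q_2)$, in this order. The resulting bound is symmetric in $t_2,\dots,t_n$, so their ordering supplies a factor $1/(n-1)!$. Use $u^p/p!\le\nu^{-p}e^{\nu u}$ with $\nu=c\eta/(4C_1)$ to obtain

$$
\frac{[2(n_0n+G+2C_1S)]^{n-1}}{(n-1)!}\,e^{-c\eta(G+S)}\le\Big(\frac2\nu\Big)^{n-1}e^{\nu n_0n}e^{-c\eta S/2}. \tag{23}
$$

Combining (10), (13), and (21)–(23) gives

$$
|T_n(t)|\le C^n\varepsilon^ne^{-ct^\kappa}\int_0^\infty(n_0+C_1\tau^\kappa)e^{-c\eta\tau^\kappa}d\tau\ \Big(\int_0^\infty e^{-c\eta s^\kappa/2}ds\Big)^{n-1}.
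$$

This proves (19). The same calculation gives $\|T_1'\|_T\le C\delta^2\varepsilon$, and (20) follows.

It remains to justify the series in infinite volume. In a finite cube it converges to the true average, and $\|O_n\|\le2^ng_1\cdots g_n$ still holds. Repeat the summation with only this norm bound, $\prod|f(t_l)|\le\varepsilon^ne^{-cS}$, and $G\le2C_1t^\kappa$. After enlarging $C_4$ if necessary, this bounds the $n$th order absolutely by $C_t(C_4\varepsilon)^n$, independently of the cube. Each $\langle O_n\rangle$ converges as the cube grows, so dominated convergence applies. ∎

## 5 Nonlinear dynamics

Every initial state with $\delta=0$ is stationary. The behavior near it is governed by the dispersion function

$$
\Delta(\lambda)=1+Jx_0\int_0^\infty e^{-\lambda t}\,\mathrm{Im}K(t)\,dt\qquad(\mathrm{Re}\,\lambda\ge0). \tag{24}
$$

It is explicit through (9). For $\mathrm{Re}\,\lambda>0$ it equals $1-Jx_0\langle E_0/(\lambda^2+E_0^2)\rangle$.

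**Theorem 1.** *Assume (2), fix $|x_0|<1$, and let $c=c_*$.*

*(a) Let $I$ be a compact set of couplings $J$ for which $\Delta$ has no zero with $\mathrm{Re}\,\lambda\ge0$. There are $\varepsilon_1>0$ and $C$, which may depend on $I$ and $\Omega$, such that the following holds. For $J\in I$ and $|J|\delta\le\varepsilon_1$, the limit $x_\infty=\lim x(t)$ exists, and for all $t\ge0$,*

$$
|y(t)+iz(t)|\le C\delta\,e^{-ct^{d/\alpha}},\qquad|x(t)-x_\infty|\le C|J|\delta^2e^{-ct^{d/\alpha}} . \tag{25}
$$

*(b) There is $J_*>0$ such that (25) holds for $|J|\le J_*$, every $\Omega$, and every amplitude $\delta$, with constants independent of $\Omega$.*

*(c) If $\Delta$ has a zero with $\mathrm{Re}\,\lambda\ge0$, there are no $c',C>0$ for which $|z(t)|\le C\delta e^{-c't^{d/\alpha}}$ holds for all initial states with the given $x_0$ and sufficiently small $\delta$.*

*Proof.* (a) The imaginary part of (14) is the Volterra equation

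$$
z=\mathrm{Im}(w_0K+R)+\mathcal K*z,\qquad\mathcal K=-Jx_0\,\mathrm{Im}K . \tag{26}
$$

By (19), $\mathcal K$ is integrable with the submultiplicative weight $e^{ct^\kappa}$. Gelfand's theorem [17] states that, if the Laplace transform of such a kernel differs from $1$ throughout $\mathrm{Re}\,\lambda\ge0$, then its resolvent $r=\mathcal K+\mathcal K*r$ is integrable with the same weight. Inversion in this Banach algebra is continuous, so the weighted norm of $r$ is bounded on $I$.

As long as $|J|\|z\|_T\le1/(2C_4)$, Proposition 2 therefore gives, with some $C_5\ge1$,

$$
\|z\|_T\le C_5\big(\delta+\delta^2|J|\|z\|_T+J^2\|z\|_T^2\big). \tag{27}
$$

Let $\delta>0$, and suppose $\|z\|_T\le4C_5\delta$. For small $\varepsilon_1$, (27) applies and its last two terms in parentheses sum to at most $\delta$. Thus $\|z\|_T\le2C_5\delta$. Since $\|z\|_T$ is continuous in $T$ and $\|z\|_0\le\delta$, this bound holds for all $T$. Equation (14) then bounds $w$, and integration of (6) bounds $x-x_\infty$.

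(b) If $|J|\int_0^\infty e^{ct^\kappa}|K|\,dt\le1/2$, the Neumann series bounds the weighted norm of $r$ by $1$. This condition does not involve $\Omega$. Since $\delta\le1$, it suffices to require also $J_*\le\varepsilon_1$.

(c) Suppose such a bound holds, and take $w_0=\delta$. Proposition 2, with $c=\min\{c',c_*\}$, gives $\|R\|_\infty=O(\delta^2)$. Take the Laplace transform of (26) at a zero of $\Delta$. There the transform of $\mathrm{Im}K$ equals $-1/(Jx_0)$, so $0=-\delta/(Jx_0)+O(\delta^2)$. This is impossible for small $\delta$. ∎

Some restriction on $|J|\delta$ is necessary. Energy conservation for (1), with Proposition 1, gives

$$
|J|\,|z(t)^2-z_0^2|\le4|\Omega|+2\sum_k|B_k| .
$$

When $|J|z_0^2$ exceeds the right side, the imbalance cannot decay. This happens even for $x_0=0$, where $\Delta\equiv1$.

We next show that the whole state relaxes and that the exponent in (25) cannot be improved.

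**Theorem 2.** *After decreasing $J_*$ if necessary, the following hold for $|J|\le J_*$ and $\delta>0$.*

*(a) The average of every local observable converges as $t\to\infty$. The limiting state is stationary and diagonal in the $\sigma^x$ basis.*

*(b) There is no $\gamma>0$ such that $w(t)=O(e^{-\gamma t})$.*

*(c) For a fixed initial state, fixed $\Omega$, and almost every $J\in[-J_*,J_*]$,*

$$
-\infty<\limsup_{t\to\infty}\ t^{-d/\alpha}\ln|w(t)|<0 .
$$

*Proof.* Let $\rho_s$ be the state in the interaction picture. Thus $\langle A\rangle_s=\rho_s(A(s))$, where $A(s)$ evolves under $H_0$. Relation (8) and estimate (15) give

$$
\big|\partial_s\rho_s(a_k^q(t))\big|\le2|f(s)|\,(n_0+C_1|t-s|^\kappa). \tag{28}
$$

For a product of two such operators, the bounds add. By (25), the number $m_s=\rho_s(a_k^+)$ differs from $w_0/2$ by at most $C|J|\delta$. For small $J_*$, therefore, $|m_s|\ge\delta/4$ at all times.

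(a) It suffices to consider products $A$ of operators $\sigma^x$, $a^+$, $a^-$ on distinct sites. If only $\sigma^x$ occurs, then $\partial_t\langle A\rangle_t=O(|f|)$ is integrable, and the limit exists.

Otherwise, let $A$ contain $a_j^{q_j}$ for $j$ in a nonempty finite set $\mathcal Y$. For $k$ far from the support of $A$, (8) gives

$$
A(t)\,a_k^+=e^{2it\psi(k)}a_k^+A(t),\qquad\psi(u)=\sum_{j\in\mathcal Y}q_j|u-j|^{-\alpha}. \tag{29}
$$

The function $\psi$ is real analytic outside $\mathcal Y$ and unbounded near each point of $\mathcal Y$. Hence its expansion at infinity has a leading nonzero homogeneous term, of some degree $-p$. Along a suitable direction, $|\psi|\sim\mathrm{const}\,|u|^{-p}$, while $|\nabla\psi|=O(|u|^{-p-1})$. So, for any fixed $M$, there are cubes of side $M$, receding to infinity as $t\to\infty$, on which $t\psi$ tends uniformly to $1$ or to $-1$.

Let $\bar a$ be the average of $a_k^+$ over such a cube, and put $V=\bar a-m_t$. Define

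$$
v_M(t)^2=\max\{\rho_t(V^\dagger V),\rho_t(VV^\dagger)\}.
$$

Averaging (29) over the cube and using the Cauchy–Schwarz inequality gives

$$
|1-e^{2i}|\,|m_t|\,|\langle A\rangle_t|\le2v_M(t)+o(1)\qquad(t\to\infty).
$$

For fixed $T$, correlations in $\rho_T$ vanish at large distances, so $v_M(T)\to0$ as $M\to\infty$. By (28), $v_M(t)^2-v_M(T)^2\to0$ as $T\to\infty$, uniformly in $M$ and $t\ge T$. Since $|m_t|\ge\delta/4$, we conclude that $\langle A\rangle_t\to0$.

The limiting state is thus diagonal. It is invariant under $H_0$ and has $z=0$, so it is stationary.

(b) Let $\rho_\infty$ be a weak limit point of $\rho_s$, and put $F(t)=\rho_\infty(a_0^+e^{-itE_0})$. Since $E_0$ is bounded, $F$ is entire of exponential type and bounded on the real axis. Also $|F(0)|\ge\delta/4$. A nonzero function of this kind satisfies [18]

$$
\int_{-\infty}^{\infty}\frac{\big|\ln|F(t)|\big|}{1+t^2}\,dt<\infty .
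$$

If $w$ decayed exponentially, so would $f$. Integrating (28) over $s>t$ would then show that $F(t)-w(t)/2$, and hence $F(t)$, decays exponentially. The integral would diverge.

(c) The upper bound is (25). For the lower bound, we continue $w$ to complex $J$.

By (19), the Dyson series defines a bounded analytic map $f\mapsto w[f]$ on the complex ball $\|f\|_\infty<1/(2C_4)$, in the weighted norm. The same is true of $z[f]=(w[f]-\overline{w[\bar f]})/2i$. By Cauchy's estimates, $f\mapsto Jz[f]$ is a contraction of a smaller ball for complex $|J|<2J_*$, when $J_*$ is small. Its fixed point is analytic in $J$. For real $J$ it is real, and so it is the solution of Proposition 1. Thus $w(t;J)$ is analytic in $|J|<2J_*$ and bounded there by $C_4+1$.

At $J=0$ we have $w=w_0K$. For $T\ge1$, (9) and (15) give

$$
\frac1T\int_T^{2T}\ln\frac1{|K|}\,dt\le\sum_k\frac1T\int_T^{2T}\ln\frac1{|\cos B_kt|}\,dt\le C\sum_k\min\{1,T|B_k|\}\le CT^\kappa .
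$$

Hence $|K(\tau_m)|\ge\exp(-C\tau_m^\kappa)$ along a sequence $\tau_m\to\infty$.

Any function $\Phi$ analytic in the unit disc, with $|\Phi|\le1$, obeys

$$
\int_{-1/2}^{1/2}\ln\frac1{|\Phi(u)|}\,du\le C\ln\frac1{|\Phi(0)|}. \tag{30}
$$

Indeed, $-\ln|\Phi|$ is a nonnegative harmonic function plus the Green functions of the zeros of $\Phi$. Harnack's inequality handles the harmonic part and the zeros of modulus at least $3/4$. For each remaining zero, the integral is uniformly bounded, while the value at the origin is at least $\ln(4/3)$.

Apply (30) to $\Phi(u)=w(\tau_m;2J_*u)/(C_4+1)$. The nonnegative functions $\tau_m^{-\kappa}\ln[(C_4+1)/|w(\tau_m;J)|]$ then have bounded integrals over $[-J_*,J_*]$. By Fatou's lemma, their lower limit is finite for almost every $J$. ∎

These results can be compared with the local-field theory. Put $B=\sum_kB_k$, and use the parameters $\omega=\Omega/(J+B)$ and $b=B/(J+B)$ of [2]. If $E_0$ in the dispersion function is replaced by its mean and $x_0\to1$, the zeros become $\lambda^2=-(\omega-1)(\omega-b)$, in units of $J+B$. This is the undamped frequency found in [2]. The attenuation comes from the fluctuations of $E_0$, which that replacement discards.

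The local-field equations predict exponential relaxation to $x=1$, $z=0$ for $\omega>1$, and to an imbalanced state for $\omega<1$. The isolated lattice with weak $J$ behaves differently. Its imbalance disappears for every $\omega$, the decay is slower than exponential, and $|x_\infty-x_0|\le C|J|\delta^2$, so that the initial state is remembered.

## 6 Conclusion

Attenuation in an isolated double-well lattice has been derived from the Hamiltonian, for all times and to all orders in the nonlinearity. At weak coupling between imbalances, every homogeneous product state relaxes locally. The Josephson current and the imbalance are bounded by a stretched exponential, whose exponent $d/\alpha$ is exact for almost every weak coupling. At arbitrary coupling, small oscillations obey this bound if and only if the function (24) has no zeros in the closed right half-plane.

This confirms the contention of [2] that interactions damp the oscillations that persist in the mean-field approximation. It also shows that, for the couplings (2) with weak $J$, constant relaxation rates give neither the correct time dependence nor the correct final state of the isolated lattice.

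The proofs require the couplings (2), with the thermodynamic limit taken before the long-time limit. They do not cover finite-range $J_{ij}$, or relaxation to an imbalanced state at nonzero tunneling. In those cases the noncommuting part of the Hamiltonian does not die out with time, and the problem remains open.

## References

[1] J. Sebby-Strabley, M. Anderlini, P.S. Jessen, and J.V. Porto, Phys. Rev. A **73**, 033605 (2006).

[2] V.I. Yukalov and E.P. Yukalova, *Nonlinear dynamics of ultracold gases in double-well lattices*, arXiv:0903.3863.

[3] V.I. Yukalov and E.P. Yukalova, arXiv:0812.3767 and arXiv:0904.4612.

[4] G.G. Emch, J. Math. Phys. **7**, 1198 (1966).

[5] C. Radin, J. Math. Phys. **11**, 2945 (1970).

[6] M. Kastner, arXiv:1110.4721.

[7] M. van den Worm, B.C. Sawyer, J.J. Bollinger, and M. Kastner, arXiv:1209.3697.

[8] P. Schultzen et al., arXiv:2104.00349.

[9] J.-B. Bru and W. de Siqueira Pedra, arXiv:2009.05320.

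[10] A. Lerose et al., arXiv:1706.05062 and arXiv:1807.09797.

[11] O. Penrose, Phys. Fluids **3**, 258 (1960).

[12] C. Mouhot and C. Villani, Acta Math. **207**, 29 (2011).

[13] J. Bedrossian, N. Masmoudi, and C. Mouhot, Ann. PDE **2**, 4 (2016).

[14] E.L. Hahn, Phys. Rev. **80**, 580 (1950).

[15] R. Landig et al., Nature **532**, 476 (2016).

[16] B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

[17] G. Gripenberg, S.-O. Londen, and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990), Chap. 2, Sec. 4.

[18] P. Koosis, *The Logarithmic Integral I* (Cambridge University Press, 1988), Chap. III.
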